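\documentclass[a4paper]{article}

\usepackage[margin=1.4in]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}{Result}

\newcommand{\chiv}{\chi_{v}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\rk}{rk}

\title{Vector Colorings of Categorical Products,\\ Four Vertices at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godsil, Roberson, Rooney, \v{S}\'{a}mal, and Varvitsiotis proved that the vector chromatic number of a categorical product $G \times H$ is the smaller of the vector chromatic numbers of $G$ and $H$. They also determined when all optimal vector colorings of the product come from the factors. We give short, self-contained proofs of these results. For the first, we turn a vector coloring of the product into one of a factor, using one separating hyperplane and the inequality $\|a-b+c-d\|^2 \ge 0$. For the second, we replace their theory of skeletons and neighborly vertices with the fact that a parallelogram inscribed in a sphere is a rectangle. The case of equality in our argument also settles one of their questions on unique vector colorability.
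\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph and let $t \ge 1$. A family $\p = (p_i)_{i \in V(G)}$ of real vectors is a \emph{vector $t$-coloring} of $G$ if
\[
\|p_i\|^2 = t-1 \ \text{ for every vertex } i, \qquad p_i^Tp_j \le -1 \ \text{ for every edge } ij.
\]
The least $t$ for which such a family exists is the \emph{vector chromatic number} $\chiv(G)$ of Karger, Motwani, and Sudan~\cite{KMS}, and the colorings attaining it are \emph{optimal}. The \emph{rank} of $\p$ is the dimension of its linear span $\spn(\p)$, which is also the rank of its Gram matrix $M^\p$. Following~\cite{GRRSV}, we write $\rk(G)$ for the largest rank of an optimal vector coloring of $G$, and we call an optimal coloring of this rank \emph{max-rank}.

In the \emph{categorical product} $G \times H$, two pairs $(i,\ell), (j,k) \in V(G) \times V(H)$ are adjacent when $ij \in E(G)$ and $\ell k \in E(H)$. Each vector $t$-coloring $\p$ of $G$ gives a vector $t$-coloring $(i,\ell) \mapsto p_i$ of the product, said to be \emph{induced by $G$}. The same goes for $H$, and so
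\begin{equation}\label{eq:easy}
\chiv(G \times H) \le \min\{\chiv(G), \chiv(H)\}.
\end{equation}
If $\p$ and $\q$ are vector $t$-colorings of $G$ and $H$, and $\alpha,\beta \ge 0$ have sum $1$, then $(i,\ell) \mapsto \sqrt{\alpha}\,p_i \oplus \sqrt{\beta}\,q_\ell$ is also a vector $t$-coloring of the product. Its Gram matrix is
\begin{equation}\label{eq:mix}
\alpha\,(M^\p \otimes J) + \beta\,(J \otimes M^\q),
\end{equation}
where $J$ is an all-ones matrix. Any vector coloring with such a Gram matrix is called a \emph{convex combination} of colorings induced by $G$ and $H$.

Hedetniemi conjectured that the analog of~\eqref{eq:easy} for the chromatic number is an equality. Shitov~\cite{Shitov} disproved this, and Zeiss~\cite{Zeiss} recently gave a counterexample for the quantum chromatic number. Equality does hold for the fractional chromatic number~\cite{ZhuFrac} and for the Lov\'{a}sz theta number of the complement~\cite{GRSS}; see~\cite{ZhuSurvey} for a survey. For $\chiv$, equality was conjectured in~\cite{GRSS} and proved by Godsil, Roberson, Rooney, \v{S}\'{a}mal, and Varvitsiotis~\cite{GRRSV}.

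\subsection{Summary of results}

We give new proofs of the three main results of~\cite{GRRSV}, with no added hypotheses. The first is the vector version of Hedetniemi's Conjecture.

\begin{result}\label{res:hed}
All graphs $G$ and $H$ satisfy $\chiv(G \times H) = \min\{\chiv(G), \chiv(H)\}$.
\end{result}

Our proof produces a coloring of a factor. If $H$ is connected and $\chiv(H) > t \ge 2$, we find vectors $z_\ell$, depending only on $H$ and $t$, such that for every vector $t$-coloring $\w$ of $G \times H$ the vectors
\[
x_i = \sum_{\ell \in V(H)} z_\ell \otimes w_{i\ell}
\]
form a vector $t$-coloring of $G$ once they are normalized. To check this we need only look at four vertices of $G \times H$ at a time.

The other two results say when the factors account for all optimal colorings of the product.

\begin{result}\label{res:B}
When $\chiv(G) < \chiv(H)$, the equality $\rk(G \times H) = \rk(G)$ holds if and only if all optimal vector colorings of $G \times H$ are induced by $G$.
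\end{result}

\begin{result}\label{res:A}
When $\chiv(G) = \chiv(H)$, the equality $\rk(G \times H) = \rk(G) + \rk(H)$ holds if and only if all optimal vector colorings of $G \times H$ are convex combinations of colorings induced by $G$ and $H$.
\end{result}

The rank condition in Result~\ref{res:A} forces each optimal coloring to have the form $w_{i\ell} = a_i + b_\ell$, and the main point is to show that $a_i$ is orthogonal to $b_\ell$. Four vertices are again enough: the points $w_{i\ell}, w_{ik}, w_{jk}, w_{j\ell}$ form a parallelogram on a sphere, hence a rectangle.

\subsection{Applications}

The proof of Result~\ref{res:hed} discards a sum of squares. By examining when this sum vanishes we obtain a criterion that involves only the factor $G$.

\begin{result}\label{res:new}
Let $H$ be connected and let $2 \le \chiv(G) < \chiv(H)$. All optimal vector colorings of $G \times H$ are induced by $G$ if and only if each vertex of $G$ lies on an edge $ij$ that has $p_i^Tp_j = -1$ in every optimal vector coloring $\p$ of $G$.
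\end{result}

Necessity was shown in~\cite[Theorem~4.6]{GRRSV}, where sufficiency was left open. Result~\ref{res:new} implies the statement on unique vector colorability called $(B')$ in~\cite{GRRSV}, which was also left open. The same argument removes the assumption of strict complementarity from Results~4 and~5 of that paper.

\subsection{Relation to earlier work}\label{subsec:earlier}

The only earlier proofs of Results~\ref{res:hed}--\ref{res:A} that we know are those of~\cite{GRRSV}, whose statements we cite by their numbers in the arXiv version.

The proof of Result~\ref{res:hed} there starts from strong duality for the semidefinite program defining $\chiv$. It shows that the dual program is equivalent to an eigenvalue maximization, using a diagonal scaling in one direction and the Perron--Frobenius Theorem in the other. It then computes the extreme eigenvalues of a scaled Kronecker product of optimal solutions for the two factors. Our proof uses neither of these programs, nor the Perron--Frobenius Theorem, and it computes no eigenvalues. What remains of duality is Lemma~\ref{lem:weights}, a single separation argument for a single factor. We claim no novelty for that lemma. Its matrices are weighted versions of those studied by Nikiforov and Rojo~\cite{NR}, whose semidefiniteness Coutinho and Oliveira~\cite{CO} related to the Lov\'{a}sz theta number. The square $\|a-b+c-d\|^2$ is familiar from Euler's quadrilateral theorem and from Enflo's work on metric embeddings~\cite{Enflo}.

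The proof of Result~\ref{res:A} in~\cite{GRRSV} rests on six lemmas about skeletons and neighborly vertices and four more about products. Lemmas~\ref{lem:affine} and~\ref{lem:additive} below take their place. We keep from~\cite{GRRSV} the plan of comparing an arbitrary optimal coloring with a max-rank coloring built from the factors. In particular, Lemma~\ref{lem:linear} is a standard fact corresponding to their Lemma~2.2 and Theorem~2.3, the end of the proof of Lemma~\ref{lem:additive} follows their Lemma~4.7, and our proof of Result~\ref{res:B} is theirs written without matrices.

\subsection{Outline}

Section~\ref{sec:hed} proves Result~\ref{res:hed}, and Section~\ref{sec:products} proves Results~\ref{res:B} and~\ref{res:A}. A reader interested only in these proofs may stop there. The applications are in Section~\ref{sec:equality}, and Section~\ref{sec:discuss} describes two limits of the method.

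\subsection{Preliminaries and basic notation}

Graphs are finite and simple and have at least one vertex. A graph is \emph{empty} if it has no edges. An empty graph has $\chiv = 1$, and its optimal colorings are identically zero. Every other graph has $\chiv \ge 2$. Since a vector coloring can be scaled up, the vector chromatic number of a graph is the maximum over its components. An edge $ij$ is \emph{tight} in a vector coloring $\p$ if $p_i^Tp_j = -1$, and \emph{slack} otherwise.

A symmetric matrix is positive semidefinite exactly when it is a Gram matrix, and positive definite exactly when it is the Gram matrix of linearly independent vectors. The Kronecker product satisfies $(u \otimes v)^T(u' \otimes v') = (u^Tu')(v^Tv')$.

We use the Hyperplane Separation Theorem in the following form~\cite[Section~11]{Rockafellar}. Let $K$ and $K'$ be disjoint nonempty convex sets in a finite-dimensional real vector space, both closed under multiplication by positive scalars. Then some nonzero linear functional is nonpositive on the closure of $K$ and nonnegative on the closure of $K'$.

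\section{Vector Hedetniemi}\label{sec:hed}

Fix $t \ge 2$, put $\lambda = t-1$, and define
\[
Q(x,y) = \|x\|^2 + \|y\|^2 + 2\lambda\, x^Ty .
\]
A vector $t$-coloring $\p$ has $Q(p_i,p_j) = 2\lambda(1 + p_i^Tp_j) \le 0$ on every edge. Conversely, this inequality yields a coloring whatever the lengths of the vectors are.

\begin{lemma}\label{lem:normalize}
Let $(x_i)_{i \in V(G)}$ be nonzero vectors with $Q(x_i,x_j) \le 0$ for all $ij \in E(G)$. Then $p_i = \sqrt{\lambda}\, x_i/\|x_i\|$ is a vector $t$-coloring of $G$, in which each edge with $Q(x_i,x_j) < 0$ is slack.
\end{lemma}
\begin{proof}
We have $2\|x_i\|\|x_j\|(1 + p_i^Tp_j) = 2\|x_i\|\|x_j\| + 2\lambda\, x_i^Tx_j \le Q(x_i,x_j)$.
\end{proof}

For an edge $\ell k$ of $H$, let $E_{\ell k}$ be the $V(H) \times V(H)$ matrix that has the block $\left(\begin{smallmatrix} 1 & \lambda \\ \lambda & 1\end{smallmatrix}\right)$ in rows and columns $\ell,k$ and is zero elsewhere. If $Y$ is the Gram matrix of vectors $y_\ell$, then $\tr(YE_{\ell k}) = Q(y_\ell,y_k)$.

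\begin{lemma}\label{lem:weights}
If $H$ is connected and $\chiv(H) > t$, then $\sum_{\ell k \in E(H)} \gamma_{\ell k} E_{\ell k}$ is positive definite for some weights $\gamma_{\ell k} > 0$.
\end{lemma}
\begin{proof}
If not, separate the set of all such sums from the set of positive definite matrices. This gives a symmetric matrix $Y \ne 0$ with $\tr(YE_{\ell k}) \le 0$ for all edges $\ell k$ and $\tr(Yvv^T) \ge 0$ for all vectors $v$. Thus $Y$ is the Gram matrix of vectors $y_\ell$ with $Q(y_\ell,y_k) \le 0$ on every edge. As $Q(0,y) = \|y\|^2$, if $y_\ell = 0$ then $y_k = 0$ for each neighbor $k$ of $\ell$. Since $H$ is connected and $Y \ne 0$, no $y_\ell$ is zero. Lemma~\ref{lem:normalize} now gives $\chiv(H) \le t$, a contradiction.
\end{proof}

The next lemma uses these weights to sum out the $H$-coordinate.

\begin{lemma}\label{lem:four}
Suppose that $\sum_{\ell k \in E(H)} \gamma_{\ell k} E_{\ell k}$, with all $\gamma_{\ell k} \ge 0$, is the Gram matrix of vectors $z_\ell$. Let $\w$ be a vector $t$-coloring of $G \times H$ and put $x_i = \sum_{\ell} z_\ell \otimes w_{i\ell}$. Then for all $ij \in E(G)$,
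\begin{equation}\label{eq:four}
Q(x_i,x_j) \le -\lambda \sum_{\ell k \in E(H)} \gamma_{\ell k}\, \|w_{i\ell} - w_{ik} + w_{jk} - w_{j\ell}\|^2 \le 0.
\end{equation}
\end{lemma}
\begin{proof}
For any vertices $i$ and $j$, equal or not,
\[
x_i^Tx_j = \sum_{\ell k \in E(H)} \gamma_{\ell k}\left(w_{i\ell}^Tw_{j\ell} + w_{ik}^Tw_{jk} + \lambda\, w_{i\ell}^Tw_{jk} + \lambda\, w_{ik}^Tw_{j\ell}\right).
\]
Fix edges $ij$ and $\ell k$, write $(a,b,c,d) = (w_{i\ell}, w_{ik}, w_{jk}, w_{j\ell})$, and set
\[
S = a^Tb + b^Tc + c^Td + d^Ta, \qquad D = a^Tc + b^Td.
\]
The four vectors have squared length $\lambda$, and $D \le -2$ because both of its terms come from edges of $G \times H$. The coefficient of $\gamma_{\ell k}$ in $Q(x_i,x_j)$ is $4\lambda + 2\lambda S + 2\lambda^2 D$. Since $\|a-b+c-d\|^2 = 4\lambda - 2S + 2D$, this coefficient equals
\[
2\lambda(\lambda+1)(D+2) - \lambda\|a-b+c-d\|^2,
\]
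and the first term is nonpositive.
\end{proof}

\begin{theorem}\label{thm:hed}
All graphs $G$ and $H$ satisfy $\chiv(G \times H) = \min\{\chiv(G), \chiv(H)\}$.
\end{theorem}
\begin{proof}
If a factor is empty, then both sides are $1$. Otherwise $t = \chiv(G \times H) \ge 2$. By~\eqref{eq:easy}, it is enough to assume $\chiv(H) > t$ and deduce $\chiv(G) \le t$. Let $H'$ be a component of $H$ with $\chiv(H') > t$, and let $\w$ be the restriction to $G \times H'$ of an optimal coloring of $G \times H$. The matrix that Lemma~\ref{lem:weights} gives for $H'$ is the Gram matrix of linearly independent vectors $z_\ell$. As the $w_{i\ell}$ are nonzero, so are the vectors $x_i = \sum_\ell z_\ell \otimes w_{i\ell}$. By Lemmas~\ref{lem:four} and~\ref{lem:normalize}, normalizing them gives a vector $t$-coloring of $G$.
\end{proof}

\section{Optimal Vector Colorings of the Product}\label{sec:products}

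\subsection{Properties of optimal colorings}

We begin with two facts about a single graph.

\begin{lemma}\label{lem:linear}
If $\p$ is a max-rank vector coloring of $G$ and $\q$ is any optimal one, then there is a linear map $T$ with $q_i = Tp_i$ for all $i$.
\end{lemma}
\begin{proof}
The coloring $(p_i \oplus q_i)/\sqrt{2}$ is optimal, so its span has dimension at most $\dim\spn(\p)$. Projection to the first summand maps this span onto $\spn(\p)$, and is therefore an isomorphism. Let $T$ be its inverse followed by projection to the second summand.
\end{proof}

\begin{lemma}\label{lem:affine}
The affine hull of an optimal vector coloring $\p$ contains the origin. Hence the differences $p_i - p_j$ span $\spn(\p)$.
\end{lemma}
\begin{proof}
Let $u$ be the point of the affine hull nearest the origin. Then $p_i^Tu = \|u\|^2$ for all $i$, so $(p_i-u)^T(p_j-u) = p_i^Tp_j - \|u\|^2$ for all $i$ and $j$. Subtracting $u$ thus turns the vector $t$-coloring $\p$ into a vector $(t - \|u\|^2)$-coloring, and optimality gives $u = 0$.
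\end{proof}

\subsection{Additive colorings}

\begin{definition}
A vector coloring $\w$ of $G \times H$ is \emph{additive} if there are vectors $a_i$ and $b_\ell$ with $w_{i\ell} = a_i + b_\ell$ for all $i \in V(G)$ and $\ell \in V(H)$.
\end{definition}

\begin{lemma}\label{lem:additive}
Let $2 \le \chiv(G) \le \chiv(H)$, and let $\w$ be an additive optimal vector coloring of $G \times H$. If $\chiv(G) = \chiv(H)$, then $\w$ is a convex combination of colorings induced by $G$ and $H$. If $\chiv(G) < \chiv(H)$, then $\w$ is induced by $G$.
\end{lemma}
\begin{proof}
Let $t = \chiv(G \times H) = \chiv(G)$ and write $w_{i\ell} = a_i + b_\ell$. By Lemma~\ref{lem:affine} applied to $\w$, there are affine combinations $\bar a$ of the $a_i$ and $\bar b$ of the $b_\ell$ with $\bar a + \bar b = 0$. Replace each $a_i$ by $a_i - \bar a$ and each $b_\ell$ by $b_\ell - \bar b$. This leaves $\w$ unchanged, and now each $a_i$ is a linear combination of differences $a_i - a_j$, and each $b_\ell$ of differences $b_\ell - b_k$. For all $i,j,\ell,k$ we have
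\[
0 = \|w_{i\ell}\|^2 - \|w_{ik}\|^2 + \|w_{jk}\|^2 - \|w_{j\ell}\|^2 = 2(a_i - a_j)^T(b_\ell - b_k).
\]
So every $a_i$ is orthogonal to every $b_\ell$, and
\begin{equation}\label{eq:split}
w_{i\ell}^Tw_{jk} = a_i^Ta_j + b_\ell^Tb_k .
\end{equation}
In particular $\|a_i\|^2 + \|b_\ell\|^2 = t-1$ for all $i$ and $\ell$. Hence $\|a_i\|^2 = \alpha(t-1)$ and $\|b_\ell\|^2 = \beta(t-1)$ for constants $\alpha,\beta \ge 0$ with sum $1$.

Some edge $\ell k$ of $H$ has $b_\ell^Tb_k \ge -\beta$, since otherwise rescaling the $b_\ell$ would show that $\chiv(H) < t$. Using this edge in~\eqref{eq:split} gives $a_i^Ta_j \le -1 + \beta = -\alpha$ for every edge $ij$ of $G$. So if $\alpha > 0$, then $p_i = a_i/\sqrt{\alpha}$ is a vector $t$-coloring of $G$. In the same way, if $\beta > 0$, then $q_\ell = b_\ell/\sqrt{\beta}$ is a vector $t$-coloring of $H$. If $\chiv(H) > t$, this forces $\beta = 0$, and $w_{i\ell} = p_i$. If $\chiv(H) = t$, then~\eqref{eq:split} says that $\w$ has Gram matrix~\eqref{eq:mix}, where a coloring with coefficient zero may be chosen arbitrarily.
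\end{proof}

\begin{remark}\label{rem:additive}
A coloring $\w$ is additive if and only if
\begin{equation}\label{eq:parallelogram}
w_{i\ell} - w_{ik} + w_{jk} - w_{j\ell} = 0
\end{equation}
for all $i,j,\ell,k$, as one sees by fixing $j$ and $k$. Convex combinations of induced colorings satisfy~\eqref{eq:parallelogram}. Thus, when $\chiv(G) = \chiv(H)$, this equation characterizes them among the optimal colorings of $G \times H$. The lack of such a test was noted in~\cite{GRRSV}.
\end{remark}

\subsection{The rank conditions}

\begin{theorem}\label{thm:B}
Suppose that $\chiv(G) < \chiv(H)$. Then $\rk(G \times H) \ge \rk(G)$, with equality if and only if all optimal vector colorings of $G \times H$ are induced by $G$.
\end{theorem}
\begin{proof}
Let $\p$ be a max-rank coloring of $G$. The coloring $w_{i\ell} = p_i$ has rank $\rk(G)$ and is optimal by Theorem~\ref{thm:hed}, which gives the inequality. No optimal coloring induced by $G$ has larger rank, so equality holds if all optimal colorings are induced. Conversely, if equality holds then $\w$ is max-rank. By Lemma~\ref{lem:linear}, every optimal coloring of the product has the form $(i,\ell) \mapsto Tp_i$. Since $H$ has an edge, $i \mapsto Tp_i$ is a vector coloring of $G$.
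\end{proof}

\begin{theorem}\label{thm:A}
Suppose that $\chiv(G) = \chiv(H)$. Then $\rk(G \times H) \ge \rk(G) + \rk(H)$, with equality if and only if all optimal vector colorings of $G \times H$ are convex combinations of colorings induced by $G$ and $H$.
\end{theorem}
\begin{proof}
If the factors are empty, then all optimal colorings are zero and there is nothing to prove. Otherwise, let $\p$ and $\q$ be max-rank colorings of $G$ and $H$. The coloring $w_{i\ell} = (p_i \oplus q_\ell)/\sqrt{2}$ is optimal by Theorem~\ref{thm:hed}. Its span contains all the vectors $(p_i - p_j) \oplus 0$ and $0 \oplus (q_\ell - q_k)$, so by Lemma~\ref{lem:affine} its rank is $\rk(G) + \rk(H)$. This gives the inequality.

For optimal colorings of the factors, a matrix of the form~\eqref{eq:mix} has rank at most $\rk(G) + \rk(H)$. So equality holds if all optimal colorings of the product are convex combinations. Conversely, if equality holds then $\w$ is max-rank. By Lemma~\ref{lem:linear}, every optimal coloring of the product is a linear image of the additive coloring $\w$. It is therefore additive, and Lemma~\ref{lem:additive} applies.
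\end{proof}

\section{The Case of Equality}\label{sec:equality}

The \emph{skeleton} $G^{\sk}$, introduced in~\cite{GRRSV}, has vertex set $V(G)$ and consists of the edges of $G$ that are slack in no optimal vector coloring. We now show that these edges force the squares in~\eqref{eq:four} to vanish. We use the notation of Section~\ref{sec:hed} with $t = \chiv(G)$.

\begin{lemma}\label{lem:equality}
Let $G$ be nonempty and let $\w$ be a vector $t$-coloring of $G \times H$. Suppose that $\sum_{\ell k \in E(H)} \gamma_{\ell k}E_{\ell k}$ is positive semidefinite, where all $\gamma_{\ell k} \ge 0$ and the edges of positive weight form a connected spanning subgraph of $H$. If $U$ is the vertex set of a component of $G^{\sk}$, then $\w$ is additive on $U \times V(H)$.
\end{lemma}
\begin{proof}
Define $x_i$ as in Lemma~\ref{lem:four} and let $\p$ be an optimal coloring of $G$. The vectors $x_i \oplus p_i$ are nonzero, and on each edge $ij$ the value
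\[
Q(x_i \oplus p_i,\, x_j \oplus p_j) = Q(x_i,x_j) + Q(p_i,p_j)
\]
is a sum of two nonpositive terms. By Lemma~\ref{lem:normalize}, both terms vanish on the edges of $G^{\sk}$. So by~\eqref{eq:four}, Equation~\eqref{eq:parallelogram} holds whenever $ij \in E(G^{\sk})$ and $\gamma_{\ell k} > 0$. Summing along paths, first in $G^{\sk}$ and then in $H$, extends it to all $i,j \in U$ and $\ell,k \in V(H)$.
\end{proof}

We can now prove Result~\ref{res:new}. The choice of $\p$ and the two perturbations in the proof come from~\cite[Lemmas~3.3, 3.11, and~4.5]{GRRSV}.

\begin{theorem}\label{thm:skeleton}
Let $H$ be connected and let $2 \le \chiv(G) < \chiv(H)$. All optimal vector colorings of $G \times H$ are induced by $G$ if and only if $G^{\sk}$ has no isolated vertex.
\end{theorem}
\begin{proof}
By averaging Gram matrices, we find an optimal coloring $\p$ of $G$ in which all edges outside $G^{\sk}$ are slack. Suppose that $i$ is isolated in $G^{\sk}$, and pick $\ell \in V(H)$. In the coloring induced by $\p$, all edges at $(i,\ell)$ are slack. Rotating the vector at this one vertex slightly, in a larger space if necessary, gives an optimal coloring that is not induced by $G$.

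Now suppose that $G^{\sk}$ has no isolated vertex, and let $U$ be the vertex set of one of its components. We claim that the induced subgraph $G[U]$ has vector chromatic number $t$. If not, scaling up an optimal coloring gives a vector $t$-coloring $\q$ of $G[U]$ with every edge slack. Place $\p$ and $\q$ in a common space and put $q_i = p_i$ for $i \notin U$. The edges leaving $U$ are slack in $\p$, so $\sqrt{1-\varepsilon}\,p_i \oplus \sqrt{\varepsilon}\,q_i$ is an optimal coloring of $G$ for small $\varepsilon > 0$. All edges inside $U$ are slack in it, although one of them belongs to $G^{\sk}$. This proves the claim.

By Theorem~\ref{thm:hed}, an optimal coloring $\w$ of $G \times H$ therefore restricts to an optimal coloring of $G[U] \times H$. The restriction is additive by Lemmas~\ref{lem:weights} and~\ref{lem:equality}, and so it is induced by $G[U]$ by Lemma~\ref{lem:additive}. As $U$ was arbitrary, $w_{i\ell}$ never depends on $\ell$. Since $H$ has an edge, $\w$ is induced by $G$.
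\end{proof}

A graph is \emph{uniquely vector colorable} if all its optimal vector colorings have the same Gram matrix. The following is statement $(B')$ of~\cite{GRRSV}.

\begin{corollary}
If $G$ is uniquely vector colorable, then so is $G \times H$ for every connected graph $H$ with $\chiv(H) > \chiv(G)$.
\end{corollary}
\begin{proof}
We may assume that $G$ is nonempty. If a vertex were isolated in $G^{\sk}$, then a suitable small rotation of its vector would change the Gram matrix of an optimal coloring while keeping it optimal. So Theorem~\ref{thm:skeleton} applies.
\end{proof}

An \emph{optimal dual solution} for $G$ is a positive semidefinite, entrywise nonnegative matrix $B$ indexed by $V(G)$ that has trace $1$, has entry sum $\chiv(G)$, and vanishes at all pairs of distinct nonadjacent vertices. It is \emph{connected} if the edges with $B_{ij} > 0$ form a connected spanning subgraph of $G$. Results~4 and~5 of~\cite{GRRSV} are the two parts of the next corollary under the further assumption of strict complementarity, namely that the nullity of each dual solution equals $\rk$ of its graph.

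\begin{corollary}
Let $G$ and $H$ be graphs.
\begin{enumerate}[(i)]
\item If $\chiv(G) < \chiv(H)$, the graph $H$ is connected, and $G$ has an optimal dual solution with positive diagonal, then all optimal vector colorings of $G \times H$ are induced by $G$.
\item If $\chiv(G) = \chiv(H)$ and both graphs have connected optimal dual solutions, then all optimal vector colorings of $G \times H$ are convex combinations of colorings induced by $G$ and $H$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $G$ is nonempty. Let $B$ be an optimal dual solution for $G$, and let $M$ be the Gram matrix of any optimal coloring of $G$. Then
\[
0 \le \tr(MB) = \sum_{i \ne j} (M_{ij}+1)B_{ij} \le 0.
\]
So every edge with $B_{ij} > 0$ lies in $G^{\sk}$. Also $MB = 0$, as both matrices are positive semidefinite, and the diagonal of this equation reads $\lambda B_{ii} = \sum_{j \ne i} B_{ij}$.

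In~(i), it follows that $G^{\sk}$ has no isolated vertex, and Theorem~\ref{thm:skeleton} applies. In~(ii), it follows that $G^{\sk}$ is connected. The same computation for the given dual solution $B'$ of $H$ shows that $\sum_{\ell k \in E(H)} B'_{\ell k}E_{\ell k} = \lambda B'$, which is positive semidefinite. Now apply Lemmas~\ref{lem:equality} and~\ref{lem:additive}.
\end{proof}

\section{Discussion}\label{sec:discuss}

The vector $w_{i\ell} - w_{ik} + w_{jk} - w_{j\ell}$ plays two roles above. The nonnegativity of its squared length gives Theorem~\ref{thm:hed}, and its vanishing identifies the optimal colorings that come from the factors.

Lemma~\ref{lem:four} needs nonnegative weights. For \emph{strict} vector colorings, in which every edge must be tight, separation produces weights of both signs. So our argument, unlike that of~\cite{GRRSV}, does not directly reprove the theorem of~\cite{GRSS} on the Lov\'{a}sz theta number.

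We have also not found an analog of Theorem~\ref{thm:skeleton} for nonempty factors with $\chiv(G) = \chiv(H)$. If all optimal colorings of $G \times H$ are additive, then both skeletons are connected~\cite[Corollary~4.14]{GRRSV}. The proof of our last corollary gives the converse when one factor has a connected optimal dual solution. Whether connected skeletons alone are enough, as asked in~\cite{GRRSV}, is not settled here.

\end{document}
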